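# EXACT SPIN AND CHARGE STRUCTURE FACTORS OF THE SU(ν,1) t-J MODEL AT ALL MOMENTA

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

In a strongly correlated chain, spin and charge propagate as separate excitations. Two velocities describe this separation at low energy. Scattering experiments, however, probe the whole Brillouin zone, and their description requires matrix elements as well as energies. The supersymmetric t-J model with inverse-square interaction [1] is one of the few lattice models in which both can be found. For its SU(ν) version, Kuramoto [2] and Ha and Haldane [3] derived the Gutzwiller eigenstate, its energy and the two velocities.

The spectral weights came later. Without holes, the spin structure factor was obtained by Haldane and Zirnbauer [4] for ν = 2 and by Yamamoto et al. [5] for general ν. With holes, Ha and Haldane [6] inferred the supports for ν = 2 from small rings. Arikawa et al. then derived the charge structure factor for every ν, but only for momenta below the Fermi momentum $k_F$ [7]. For ν = 2 they also obtained the spin structure factor at all momenta [8] and the electron addition spectrum [9]. Ref. 10 treats small momenta in a magnetic field, and ref. 11 reviews the subject. To our knowledge, the charge structure factor beyond $k_F$ has remained unknown even for ν = 2, as has the spin structure factor of the doped model for ν ≥ 3.

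In this paper we derive both structure factors for every ν ≥ 2, every density and every momentum. On a finite ring each matrix element is given by a single product of Gamma functions, eqs. (21)–(23). In the thermodynamic limit each structure factor is a sum of ν + 1 explicit integrals, eqs. (30)–(32).

We use the freezing limit of the Sutherland model [12], as in refs. 5 and 7, and a generating function of the densities, as in ref. 10. The obstacle at large momenta is that the eigenfunctions no longer factorize into spin and charge polynomials. We avoid it by producing the whole generating state from a simple product function, using commuting operators whose eigenvalues are known.

## SU(ν,1) t-J MODEL IN THE FIRST QUANTIZATION

On a ring of $N$ sites the Hamiltonian is

$$
{\cal H}={\cal P}\sum_{i\ne j}J_{ij}\Big[-\sum_{\sigma=1}^{\nu} f^\dagger_{i\sigma}f_{j\sigma}+\tfrac12(P_{ij}-n_in_j)\Big]{\cal P},\qquad
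J_{ij}=\frac{t\,(\pi/N)^2}{\sin^2[\pi(i-j)/N]}. \tag{1}
$$

Here $t>0$, ${\cal P}$ forbids double occupation, and $P_{ij}$ exchanges the spins of two electrons. We take $M=2b+1$ electrons of each spin and $Q=N-\nu M\ge1$ holes. The density is $n_e=\nu M/N$, and $k_F=\pi n_e/\nu$.

We regard the holes as bosons of species 0. A wave function then depends on an ordering $z_1,\dots,z_N$ of the $N$-th roots of unity. The variables are grouped into blocks of species $\nu,\nu-1,\dots,1,0$, in this order. The function is antisymmetric in each electron block and symmetric in the hole block. If $K_{ij}$ exchanges $z_i$ and $z_j$, then up to a constant

$$
{\cal H}=\frac{2\pi^2t}{N^2}H_0,\qquad H_0=-\sum_{i<j}\frac{2z_iz_j}{(z_i-z_j)^2}(1-K_{ij}). \tag{2}
$$

The Gutzwiller state is

$$
G=\prod_{\sigma}\prod_{i<j\in\sigma}(z_i-z_j)\prod_{\rm electrons}z_i^{-b}. \tag{3}
$$

The density of species $\lambda$ is $\rho^\lambda_k=\sum_{j\in\lambda}z_j^k$. For $0<k<N$ the electron density equals $-\rho^0_k$, and the spin densities are $\tilde\rho^\sigma_k=\rho^\sigma_k-\nu^{-1}\sum_{\sigma'}\rho^{\sigma'}_k$. With $q=2\pi k/N$ we define

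$$
S_c=\frac1N\sum_w|\langle w|\rho^0_k|G\rangle|^2\delta(\omega-\omega_w),\qquad
S_s=\frac1N\sum_{w,\sigma}|\langle w|\tilde\rho^\sigma_k|G\rangle|^2\delta(\omega-\omega_w). \tag{4}
$$

Kets are normalized, and $\omega_w$ is the excitation energy of the eigenstate $w$. By SU(ν) symmetry, $S_s$ determines all two-point spin correlations. For ν = 2 it equals $2S^{zz}$.

## EIGENSTATES AND THE FREEZING LIMIT

Let the $z_i$ move on the unit circle, with the normalized weight $\prod_{i<j}|z_i-z_j|^{2/\alpha}$, $\alpha>0$. We use the following standard facts [13]. The operators

$$
Y_i=i-\alpha z_i\partial_i-\sum_{j<i}\frac{z_i}{z_i-z_j}(1-K_{ij})-\sum_{j>i}\frac{z_j}{z_i-z_j}(1-K_{ij}) \tag{5}
$$

are self-adjoint and commute. Their eigenfunctions are the nonsymmetric Jack polynomials $E_\eta$, $\eta\in{\bf Z}^N$, which we normalize by $E_\eta(1,\dots,1)=1$. The eigenvalue is $y_i=(\text{rank of }\eta_i)-\alpha\eta_i$. Ranks count from the largest entry, and equal entries are ranked from the left.

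Put $d_{ij}=y_j-y_i$ and $d=d_{i,i+1}$, and let $\eta'$ be $\eta$ with entries $i$ and $i+1$ exchanged. Then

$$
K_{i,i+1}E_\eta=\frac1dE_\eta+\Big(1-\frac1d\Big)E_{\eta'},\qquad
z_NE_\eta(z_N,z_1,\dots,z_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}. \tag{6}
$$

Both operations are unitary. Hence $\mu_\eta=1/\langle E_\eta,E_\eta\rangle$ is multiplied by $(d-1)/(d+1)$ when two unequal entries are exchanged, and is unchanged by the cyclic move.

Projecting the $E_\eta$ onto the block symmetry gives an orthonormal basis $|w\rangle$. Its normalization is known [7,14]: for any $F$ with the block symmetry,

$$
|\langle w|F\rangle|^2={\rm const}\cdot\mu_\eta\,|\langle E_\eta,F\rangle|^2
\prod_\sigma\prod_{i<j\in\sigma}\Big(1-\frac1{d_{ij}}\Big)^{-1}\prod_{i<j\in0}\Big(1+\frac1{d_{ij}}\Big)^{-1}. \tag{7}
$$

We picture $w$ as a stack of *shells*, one for each exponent $m$, with $m$ decreasing downwards. A shell consists of ν *slots* for the spins $\nu,\dots,1$, followed by a level that can hold any number of holes. The particle in *place* $j$ from the top lies in some shell $m_j$ and has $y=j-\alpha m_j$.

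The function $G$ is the basis state that fills all slots with $|m|\le b$ and has all holes in shell 0. Indeed, its expansion can contain only exponents that are lower in the dominance order or equal to these. Strictly lower ones would reduce $\sum m_j^2$, which this filling alone minimizes.

We call $w$ *minimal* if each $m_j-m_{j+1}$ is as small as the species permit. This means 0 if the species decreases or both particles are holes, and 1 otherwise. Up to a common shift of the $m_j$, there is one minimal state for each sequence of species. Their number is thus the dimension of the lattice problem.

These states have finite limits as $\alpha\to0$. To see this, arrange the exponents increasingly in the electron blocks and decreasingly in the hole block. Move the last maximal entry of $\eta$ to the right end and undo the cyclic move. The entry passes no entry of neighboring rank, so $|d|\ge2$ at each step of eq. (6). Repetition reduces $\eta$ to a constant vector. Hence $E_\eta$ has a finite limit with a nonzero norm.

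As $\alpha\to0$ the weight concentrates on regular polygons. The minimal states therefore become an orthonormal basis on the lattice, and their matrix elements converge to the lattice ones. They are eigenfunctions of the Sutherland operator

$$
\alpha\sum_i(z_i\partial_i)^2+\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j)+H_0 ,
$$

whose second term vanishes on the lattice. We recover the known eigenvalues of $H_0$ [11],

$$
\varepsilon_w=\sum_j(N+1-2j)m_j=\sum_{i<j}|m_i-m_j|. \tag{8}
$$

The pairs joining two electron blocks contribute at least as much to this sum as the pairs inside those blocks. The difference is $\sum_m(n_m-n'_m)^2$, where $n_m$ and $n'_m$ count their exponents $\ge m$. Thus $G$ minimizes every contribution and is the ground state.

By eq. (6), multiplication by $z_i$ raises one $m_j$ by one, and multiplication by $z_i^{-1}$ lowers one. Since $\rho_k^\lambda=\rho^\lambda_{k-N}$ on the lattice, only states with

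$$
m_j^G\le m_j\le m_j^G+1,\qquad \sum_j(m_j-m_j^G)=k \tag{9}
$$

enter eq. (4). They occupy the shells $-b,\dots,b+1$ and have exactly one empty slot of each spin there.

## GENERATING FUNCTION OF THE DENSITIES

The operator $J_\lambda=\sum_{j\in\lambda}Y_j$ is diagonal on the states $w$. It satisfies $[J_\lambda,p_k]=-\alpha k\rho_k^\lambda$, where $p_k=\sum_{j=1}^Nz_j^k$. Introduce the formal series $\Lambda=\prod_j(1-z_j)^u=\exp(-u\sum_kp_k/k)$, and let Δ denote the difference between $w$ and $G$. Then

$$
\langle w|\rho^\lambda_k|G\rangle=\Delta J_\lambda\,\lim_{u\to0}\frac{\langle w|\Lambda|G\rangle}{\alpha u}. \tag{10}
$$

A single overlap thus gives both spin and charge. To compute it we set

$$
\tau=\nu+\alpha,\qquad A=1-\alpha(b+1),\qquad B=N+\alpha b,\qquad
\Omega=\prod_jz_j^{-b}(1-z_j)^{u+2b}.
$$

For $m_N\ge-b$, the Macdonald–Kadell–Kaneko formula [15] reads

$$
\langle E_\eta,\Omega\rangle=\prod_{j=1}^N\prod_{m=1-b}^{m_j}\frac{A-\alpha u-y}{B-y}\bigg|_{y=j-\alpha m}. \tag{11}
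$$

In the variables $\zeta=z/(1-z)$ we have

$$
\Lambda G=D\,U_{bb}\,\Omega,\qquad D=\prod_\sigma\prod_{i<j\in\sigma}(\zeta_i-\zeta_j),\qquad U_{rs}=\prod_{j\in0}\zeta_j^r(1+\zeta_j)^s .
$$

We shall produce $D$ and $U_{bb}$ by polynomials in the $Y_i$, in the spirit of the Rodrigues formula of Lapointe and Vinet [16]. On the coefficient of Ω, the operator $Y_i$ acts as

$$
\begin{aligned}
&i+\alpha b+\alpha(u+2b)\zeta_i-\alpha\zeta_i(1+\zeta_i)\frac{\partial}{\partial\zeta_i}\\
&\quad-\sum_{j<i}\frac{\zeta_i(1+\zeta_j)}{\zeta_i-\zeta_j}(1-K_{ij})-\sum_{j>i}\frac{\zeta_j(1+\zeta_i)}{\zeta_i-\zeta_j}(1-K_{ij}).
\end{aligned}\tag{12}
$$

This raises the total degree in ζ by at most one. For generic $u$, eq. (11) shows that $R(Y)\Omega\ne0$ for every nonzero polynomial $R$. Counting dimensions, we conclude that $D\Omega=R(Y)\Omega$ with $\deg R\le\deg D$.

By eq. (6), antisymmetry under $K_{i,i+1}$ means $(d+1)R(y)=-(d-1)R(y')$, where $y'$ has $y_i$ and $y_{i+1}$ exchanged. The product $R_0=\prod_\sigma\prod_{i<j\in\sigma}(d_{ij}-1)$ obeys the same relation, so $R/R_0$ is symmetric in each electron block. A pole at $d_{ij}=1$ would then imply one at $d_{ij}=-1$, which is impossible. Comparing degrees gives $R={\rm const}\cdot R_0$.

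Next let $j$ be a hole, and let $F$ be $D$ times a polynomial in the hole variables of degree less than $M$ in $\zeta_j$. Lagrange interpolation at the $M$ electrons of one spin, and its derivative, give

$$
\sum_{i\in\sigma}K_{ij}F=F,\qquad \sum_{i\in\sigma}\frac{(1-K_{ij})F}{\zeta_j-\zeta_i}=\frac{\partial F}{\partial\zeta_j}. \tag{13}
$$

Each electron block therefore contributes $2b\zeta_j-\zeta_j(1+\zeta_j)\partial/\partial\zeta_j$ to eq. (12). This is the shift $\alpha\to\tau$ found by Baker and Forrester [14] and used in ref. 7. For $r+s<2b$, the operator $Y_j$ multiplies $DU_{rs}\Omega$ by

$$
j+\alpha b-\tau r+g\zeta_j,\qquad g=\alpha u+\tau(2b-r-s).
$$

An extra factor $\zeta_i$ on a later hole adds $1+\zeta_j$ to this multiplier. An extra factor $1+\zeta_i$ on an earlier hole adds $\zeta_j$. We apply the operators from the last hole to the first in the upper line below, and in the opposite order in the lower line:

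$$
\begin{aligned}
\prod_{j\in0}(Y_j-B+\tau r)\,DU_{rs}\Omega&=(g)_Q\,DU_{r+1,s}\Omega,\\
\prod_{j\in0}(Y_j-\nu M-1-\alpha b+\tau r+g)\,DU_{rs}\Omega&=(g)_Q\,DU_{r,s+1}\Omega .
\end{aligned}\tag{14}
$$

Here $(g)_Q=g(g+1)\cdots(g+Q-1)$. Raising first $r$ and then $s$ from 0 to $b$, we obtain

$$
\begin{aligned}
\langle E_\eta,\Lambda G\rangle&={\rm const}\cdot R_0(y)\prod_{j\in0}\phi(y_j)\,\langle E_\eta,\Omega\rangle,\\
\phi(y)&=\prod_{r=0}^{b-1}(B-\tau r-y)\prod_{s=1}^{b}(y-A-\tau s+\alpha u).
\end{aligned}\tag{15}
$$

The constant is fixed by $\langle G|\Lambda|G\rangle=1$. No restriction on the momentum has been made.

## FORM FACTORS FOR A FINITE RING

We now evaluate $W=|\langle w|\Lambda|G\rangle|^2$. To keep track of the factors, we assign to a finite sum $\sum n_xT^x$ the *value* $\prod_{x\ne0}|x|^{n_x}$. Let ${\cal Y}_\lambda=\sum_{j\in\lambda}T^{y_j}$ and ${\cal Y}=\sum_\lambda{\cal Y}_\lambda$, and let a bar denote $T\to T^{-1}$. The ratio of two $\mu_\eta$ is the value of the corresponding difference of

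$$
(1-T^{-1})\Big[\sum_{i<j}T^{d_{ij}}-\frac{{\cal Y}\bar{\cal Y}}{1-T^\alpha}\Big].
$$

Indeed, this expression is invariant under the cyclic move, and an exchange multiplies its value by $(d-1)/(d+1)$. Including $R_0^2$ and the block factors of eq. (7) changes it into

$$
\chi=(1-T^{-1})\Big[\sum_\sigma\sum_{\lambda<\sigma}{\cal Y}_\lambda\bar{\cal Y}_\sigma+{\cal Y}_0\bar{\cal Y}_0-\frac{{\cal Y}\bar{\cal Y}}{1-T^\alpha}\Big]+\sum_\sigma{\cal Y}_\sigma\bar{\cal Y}_\sigma . \tag{16}
$$

Walk down the shells $b+1,\dots,-b$ with a counter. It starts at $A$, and increases by 1 after each particle and by α on entering a new shell. At a particle it reads $y$. Let $s_\sigma$ be its reading at the empty slot of spin σ, and put $x_\sigma=s_\sigma+\sigma-1$. Let $e_m$ be its reading on entering the hole level of shell $m$.

Write ${\cal U}=\sum_mT^{e_m}$, let ${\cal V}$ be the same sum for the readings at the bottoms of the shells, and put ${\cal B}=T^A-T^{B+1+\alpha}$. Adding up the steps of the counter gives

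$$
\begin{aligned}
(T-1){\cal Y}_0&={\cal V}-{\cal U}, &(T-1)\sum_{\lambda<\sigma}{\cal Y}_\lambda&={\cal V}-T{\cal Y}_\sigma-T^{s_\sigma},\\
(T-1){\cal Y}&=(1-T^\alpha){\cal V}-{\cal B}, &(1-T^\tau){\cal V}&=T^\nu{\cal B}+(T-1)\Big({\cal Y}_0-\sum_\sigma T^{x_\sigma}\Big).
\end{aligned}\tag{17}
$$

The first three relations reduce eq. (16) to

$$
\chi=-T^{-1}\Big[\sum_\sigma T^{s_\sigma}\bar{\cal Y}_\sigma+{\cal U}\bar{\cal Y}_0-\frac{{\cal B}\bar{\cal Y}}{1-T^\alpha}\Big].
$$

Call $y=j-\alpha m$ a *box* if $m_j^G<m\le m_j$. With eqs. (11) and (15) we find

$$
W\propto\prod_\sigma\prod_{y\in\sigma}\frac1{|s_\sigma-1-y|}\;\prod_{y\in0}\frac{\phi(y)^2}{\prod_m|e_m-1-y|}\;\prod_{\rm boxes}\frac{(y-A+\alpha u)^2}{(B-y)(y-A+1+\alpha)}. \tag{18}
$$

The last two relations of eq. (17) show that, for any function $\Phi$,

$$
\sum_{\rm boxes}[\Phi(y+\tau)-\Phi(y)]=\Delta\Big[\sum_\sigma\Phi(x_\sigma)-\sum_{y\in0}\Phi(y)\Big]. \tag{19}
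$$

Put $\gamma(x)=\Gamma(x/\tau)$. By eq. (19), the box product assigns to each empty slot the factor

$$
\frac{\gamma(x-A+\alpha u)^2\,\gamma(B-x+\tau)}{\gamma(x-A+1+\alpha)}, \tag{20}
$$

and to each hole the reciprocal of the same function of $y$.

The other products in eq. (18) telescope. From one shell to the next the counter advances by τ, plus one for each hole passed and minus one for each empty slot passed. Each such defect leaves one Gamma ratio. For example, a hole $y$ below the empty slot $x$ makes $y-x$ and $y-x+\tau+1$ consecutive factors in the product belonging to $x$. Apart from constants, the contributions to $W$ are as follows.

| Origin | Product belonging to empty slot $x$ | Product belonging to hole $y$ |
|---|---|---|
| two ends | $1/[\gamma(x-A+\alpha)\gamma(B-x+\tau+1)]$ | $1/[\gamma(y-A+1+\alpha)\gamma(B-y+\tau)]$ |
| hole above | $\gamma(x-y)/\gamma(x-y-1)$ | $\gamma(d+1)/\gamma(d)$ |
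| hole below | $\gamma(y-x+\tau+1)/\gamma(y-x+\tau)$ | $\gamma(d+\tau)/\gamma(d+\tau-1)$ |
| empty slot above | $\gamma(\delta-1)/\gamma(\delta)$ | $\gamma(y-x+\tau)/\gamma(y-x+\tau+1)$ |
| empty slot below | $\gamma(\delta)/\gamma(\delta+1)$ | $\gamma(x-y-1)/\gamma(x-y)$ |

Here $d>0$ is the difference of the two hole values. For two empty slots, $\delta=x_{\rm lower}-x_{\rm upper}$, increased by τ if the upper slot has the larger spin index.

All factors coupling a hole to an empty slot cancel. The function φ only shifts the arguments of the remaining one-hole factors by $\tau b$. Write the hole values as $y=\nu(b+1)+\xi_l$ with $\xi_1<\dots<\xi_Q$, so that $\xi_l=l$ in $G$. Then $W=Z_s(w)Z_c(w)/[Z_s(G)Z_c(G)]$, where

$$
Z_s=\prod_\sigma\frac{\gamma(x_\sigma-A+\alpha u)^2\,\gamma(B-x_\sigma+\tau)}{\gamma(x_\sigma-A+\alpha)\,\gamma(x_\sigma-A+1+\alpha)\,\gamma(B-x_\sigma+\tau+1)}\prod_{\rm pairs}\frac{\gamma(\delta-1)}{\gamma(\delta+1)}, \tag{21}
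$$

$$
Z_c=\frac{\prod_{l<l'}f(\xi_{l'}-\xi_l)}{\prod_l\gamma(\xi_l-1+\tau+\alpha u)^2\,\gamma(Q-\xi_l+\tau)^2},\qquad
f(d)=\frac{\gamma(d+1)\gamma(d+\tau)}{\gamma(d)\gamma(d+\tau-1)}. \tag{22}
$$

The sum of the counter readings over all slots of spin σ is $J_\sigma+s_\sigma$. These sums differ by $M$ for consecutive spins, so $\Delta J_\sigma+s_\sigma$ is independent of σ. Equation (10) now gives the exact lattice form factors

$$
\begin{gathered}
|\langle w|\rho^0_k|G\rangle|^2=\Big[\sum_l(\xi_l-l)\Big]^2F_w,\qquad
|\langle w|\tilde\rho^\sigma_k|G\rangle|^2=(s_\sigma-\bar s)^2F_w,\\
F_w=\lim_{\alpha\to0}\lim_{u\to0}\frac{Z_s(w)Z_c(w)}{(\alpha u)^2Z_s(G)Z_c(G)}.
\end{gathered}\tag{23}
$$

Here $\bar s$ is the mean of the $s_\sigma$, and the prefactors are taken at $\alpha=0$. The limits are evaluated in the next section.

As a check, take two electrons with ν = 2 and $2\le k\le N-2$. Three states contribute. Two have $F_w=N/[(N-1)k(k\pm1)]$ and charge prefactor $(k-1)^2$. The third has $F_w=(N-k-1)/[(N-1)k^2(k+1)]$ and prefactor $4k^2$. The sum is $2(N-2)/(N-1)$, which is the value of $\langle|\rho_k^0|^2\rangle$ for two particles placed uniformly on distinct sites.

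## STRUCTURE FACTORS IN THE THERMODYNAMIC LIMIT

We first classify the states, setting $\alpha=0$ wherever no zero or pole occurs. We call the places $\xi=1,\dots,Q$ the *condensate*, and the two regions outside it the *wings*. By eq. (9), at most $\nu b$ particles have $m\ge2$, so the electrons of shell 1 lie above the condensate. Those of negative shells lie below it.

Hence the electrons inside the condensate all belong to shell 0. They form a *cluster* of $p\le\nu$ consecutive places, and $p$ holes are displaced into the wings. We call these holes holons and the empty slots spinons.

The products of $f$ over the condensate telescope. In $Z_c(w)/Z_c(G)$, a holon at $\xi=-\ell$ or $\xi=Q+1+\ell$, and a cluster place $\xi=j$, contribute respectively

$$
\frac{\sin^2(\pi n/\nu)}{\pi^2}\frac{\gamma(\ell+1)\gamma(\ell+Q+1)}{\gamma(\ell+\nu)\gamma(\ell+Q+\nu)},\qquad
\gamma(1)^2\frac{\gamma(j-1+\nu)\gamma(Q-j+\nu)}{\gamma(j)\gamma(Q-j+1)}. \tag{24}
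$$

In addition there is a factor $f$ for each pair of holons and each pair of cluster places, and $1/f$ for each mixed pair.

The sine comes from the reflection formula. In it, $n$ is the number of spinons minus the number of holons farther out in the same wing; counting slots gives $\ell+1\equiv n \pmod\nu$. In the upper wing eq. (9) implies $n\ge1$. In the lower wing the outermost holon with $n\le0$ lies on a pole of $\gamma(Q-\xi+\tau)$, and the weight vanishes. For $n=\nu$ the sine must be replaced by $\pi\alpha u/\nu$ in the upper wing and by $\pi\alpha/\nu$ in the lower wing.

Put $P=\prod_{j=1}^\nu\gamma(j)$, so that $P^2=(2\pi)^{\nu-1}/\nu$. In $G$ we have $x_\sigma=A+\sigma-1$, and therefore

$$
(\alpha u)^2Z_s(G)\to\frac{\nu^3P^2}{N\gamma(\nu-1)^\nu}. \tag{25}
$$

An argument in eq. (21) tends to zero only if ν consecutive slots are empty with no hole between them. In a minimal state this can happen only at the top or the bottom of the stack. There $Z_s(w)/Z_s(G)$ tends to 1 or to $u^2$, respectively. There are thus three kinds of states.

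1. **Pure spin states** have $p=0$. All spinons lie in one wing, $Z_c(w)=Z_c(G)$, and the charge form factor vanishes.
2. **Pure charge states** have an empty end shell. All holons lie in the wing on that side, and the outermost has $n=\nu$. The spin form factor vanishes.
3. **Mixed states** have $p\ge1$ and $1\le n\le\nu-1$ for every holon.

Suppose that the cluster does not touch an end of the condensate. Then $\nu-p$ spinons lie in shell 0, at the position of the cluster. Each wing contains equally many spinons and holons. Conversely, every such arrangement with the stated values of $n$ is minimal and obeys eq. (9).

We now let $N\to\infty$ at fixed $0<n_e<1$, and rescale each place $j$ to $1-2j/N$. The condensate becomes $(-c,c)$ with $c=1-n_e$. Let the cluster be at $a$, the holons at $h_1,\dots,h_p$, and the spinons at $v_1,\dots,v_\nu$. In a mixed state we number them so that $v_{p+1}=\dots=v_\nu=a$. Equations (8) and (19) give the momentum and energy

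$$
q_*=\frac\pi\nu\Big[\sum_\sigma(1-v_\sigma)+\sum_l(h_l-a)\Big],\qquad
\omega_*=\frac{\pi^2t}{2\nu}\Big[\sum_\sigma(1-v_\sigma^2)+\sum_l(h_l^2-a^2)\Big]. \tag{26}
$$

The slopes at $v=1$ and $h=c$ are the velocities $\pi t$ and $\pi t(1-n_e)$ of ref. 2.

Stirling's formula turns eqs. (21) and (24) into

$$
\begin{aligned}
I_s&=\prod_{\sigma=1}^\nu(1-v_\sigma^2)^{-1/\nu}\;{\prod_{\sigma<\sigma'}}'\,|v_\sigma-v_{\sigma'}|^{-2/\nu},\\
I_c&=(c^2-a^2)^{p-p/\nu}\prod_{l=1}^p(h_l^2-c^2)^{1/\nu-1}|h_l-a|^{-2p/\nu}\prod_{l<l'}|h_l-h_{l'}|^{2/\nu}.
\end{aligned}\tag{27}
$$

The prime omits pairs of spinons that both lie at the cluster. The prefactors in eq. (23), summed over σ in the spin case, become $(N/2)^2$ times

$$
\Phi_s=\sum_\sigma(v_\sigma-\bar v)^2,\qquad \Phi_c=\Big[\sum_l(h_l-a)\Big]^2 ,
$$

where $\bar v$ is the mean of the $v_\sigma$.

Two groups of factors remain at short distance. The first consists of $\gamma(1)^{2p}$ and the factors $f$ inside the cluster. The second consists of the spinon pairs in shell 0. For such a pair $\delta=\nu-1-i$, where $i$ is the number of empty slots between them. The two products are

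$$
(p-1)!\,\nu^{1-p}\gamma(1)^p\gamma(p)\prod_{j<p}\gamma(j)^2,\qquad
\frac{\gamma(p)\prod_{p<j\le\nu}\gamma(j)^2}{\gamma(\nu-1)^{\nu-p}} . \tag{28}
$$

Using eq. (25) and $\gamma(1)\gamma(\nu-1)=\pi/\sin(\pi/\nu)$, we obtain for a mixed state

$$
F_w\simeq\frac{N\,(p-1)!}{\nu^{p+2}[\pi\sin(\pi/\nu)]^p}\Big(\frac{2\nu}N\Big)^{2p+2}I_sI_c\prod_l\sin^2\frac{\pi n_l}\nu . \tag{29}
$$

A spinon of given spin, or a holon, moves in steps of ν places. The cluster moves in steps of one place. The sum over states therefore becomes

$$
\binom\nu p\frac1{p!}\Big(\frac N{2\nu}\Big)^{2p}\frac N2\int da\,d^pv\,d^ph .
$$

The pure states are treated in the same way, using $\prod_{n=1}^{\nu-1}\sin(\pi n/\nu)=\nu/2^{\nu-1}$ for the charge. With the abbreviation $\delta_*=\delta(q-q_*)\delta(\omega-\omega_*)$, our final result for $\kappa=s,c$ and $0<q<2\pi$ is

$$
\boxed{\,S_\kappa(q,\omega)=S_\kappa^0+\sum_{p=1}^\nu\frac{\pi\binom\nu p}{p\,[\nu\pi\sin(\pi/\nu)]^p}\int da\,d^pv\,d^ph\;\Phi_\kappa\,I_s\,I_c\prod_{l=1}^p\sin^2\frac{\pi n_l}\nu\;\delta_*\,} \tag{30}
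$$

The domain is $|a|<c$, $c<|v_i|<1$ and $c<|h_l|<1$, restricted by

$$
n_l=\#\{i\le p:\ v_i/h_l>1\}-\#\{l':\ h_{l'}/h_l>1\}\ge1\quad\text{for all }l .
$$

The pure terms are

$$
S_s^0=\frac{\Gamma(1-1/\nu)^\nu}{2\nu(2\pi)^{\nu-2}}\sum_\pm\int_{c<\pm v_\sigma<1}d^\nu v\;\Phi_sI_s\,\delta_* , \tag{31}
$$

$$
S_c^0=\frac{\Gamma(1+1/\nu)^\nu}{4(2\pi)^{\nu-2}}\sum_\pm\int_{-c}^cda\int_{c<\pm h_l<1}d^\nu h\;\Phi_cI_c\,\delta_* . \tag{32}
$$

In eq. (31) there are no holons and no cluster. In eq. (32) we have $p=\nu$ and all $v_\sigma=\pm1$. The limit is understood as weak convergence of measures in $(q,\omega)$.

It remains to check that no weight is lost where Stirling's formula fails. Each Gamma ratio is bounded by a constant times its asymptotic form, with the distance increased by one lattice unit. Power counting is therefore sufficient. When $i$ wing spinons and $j$ holons collapse to within $\epsilon N$ places, the weight scales as $\epsilon^{\theta/\nu}$, with the following exponents.

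| Position of the group | $\theta$ |
|---|---|
| inside a wing, $i+j\ge2$ | $\nu(i+j-1)-i(i-1)+j(j-1)$ |
| outer end of a wing | $\nu(i+j)-i^2+j(j-1)$ |
| edge of the condensate | $i(\nu+1-i)+j^2$ |
| edge, together with the cluster | $(\nu-p+i)(p+1-i)+(p-j)^2$ |

These exponents are positive, with two exceptions for which $\theta=0$. They are $i=\nu$, $j=0$ in the first two rows, and $p=j=\nu$, $i=0$ in the last. In a mixed state both exceptions force some $n_l=\nu$ and so have zero weight. In a pure state $\Phi_\kappa$ supplies a further factor $\epsilon^2$. Thus all collapses, including nested ones, are negligible.

Finally, let the cluster touch an end of the condensate, and let the farthest holon be at a distance of order $\ell$ from it. Up to logarithms, the spinon sum is bounded and the holon sum is $O(\ell^{-1/\nu})$. This is negligible for $\ell>\sqrt N$. For $\ell\le\sqrt N$ the opposite wing contains no holon and hence no spinon. In a mixed state the condition $n<\nu$ then requires a spinon within $O(\ell)$ of the edge, which costs a factor $\ell/N$. In a pure charge state $\Phi_c=O(\ell^2/N^2)$. This completes the derivation.

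## DISCUSSIONS

For a mixed state eq. (26) reads $q_*=\pi(1-a)-(\pi/\nu)\sum_{i\le p}(v_i-h_i)$. At any point of a wing, the spinons farther out exceed the holons farther out by at most $\nu-1$. The sum is therefore at most $(\nu-1)n_e$, and $q_*\ge k_F$. The term $p=\nu-1$ reaches this bound, so $k_F$ is precisely the threshold for mixed excitations.

Below this threshold $S_s$ is independent of doping for every ν. In the same range, the substitutions $q_l=\pi(h_l-c)/\nu$ and $q'=\pi(c-a)$ turn eq. (32) into the formula of ref. 7, including its constant. The case ν = 2 of $S_s$ was solved in ref. 8, and we claim no novelty for it. We know that work through its description in ref. 10 and have not compared the two expressions term by term.

The dilute limit provides an analytic test of the mixed terms. As $n_e\to0$, the term $p=1$ alone gives the total weights $n_e$ for charge and $n_e(1-1/\nu)$ for spin, as the sum rules require. For ν = 2 we can go one order further. Through order $n_e^2$, the pure term and the terms $p=1,2$ contribute to $\int S_s\,dq\,d\omega/2\pi$

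$$
\frac{n_e^2}{12},\qquad \frac{n_e}2-\frac{n_e^2}8\ln\frac8{n_e}-\frac{5n_e^2}{48},\qquad \frac{n_e^2}8\ln\frac8{n_e}+\frac{n_e^2}{48}.
$$

Their sum is the required $n_e/2$.

In the terms with $p<\nu$, some spinons are bound to the cluster. For $p=1$ the cluster is a single electron moving through the condensate, the counterpart of the delta-function band in the addition spectrum of ref. 9. For $p=\nu$ it is the antiholon of refs. 6 and 7.

Equation (23) shows that spin-charge separation extends to the matrix elements at all momenta: $F_w$ is a spinon factor times a holon factor. In the thermodynamic limit a wing spinon and a holon affect each other's weight only through their order, which fixes the integers $n_l$. Our derivation assumes the unpolarized ground state. The structure factors in a magnetic field and the one-electron Green function are not covered by it.

## REFERENCES

1. Y. Kuramoto and H. Yokoyama, Phys. Rev. Lett. **67**, 1338 (1991).
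2. Y. Kuramoto, arXiv:cond-mat/9402009.
3. Z.N.C. Ha and F.D.M. Haldane, Phys. Rev. B **46**, 9359 (1992).
4. F.D.M. Haldane and M.R. Zirnbauer, Phys. Rev. Lett. **71**, 4055 (1993).
5. T. Yamamoto, Y. Saiga, M. Arikawa and Y. Kuramoto, arXiv:cond-mat/9912244 and cond-mat/9912272.
6. Z.N.C. Ha and F.D.M. Haldane, Phys. Rev. Lett. **73**, 2887 (1994).
7. M. Arikawa, T. Yamamoto, Y. Saiga and Y. Kuramoto, arXiv:cond-mat/9907139.
8. M. Arikawa, T. Yamamoto, Y. Saiga and Y. Kuramoto, J. Phys. Soc. Jpn. **73**, 808 (2004).
9. M. Arikawa, Y. Saiga and Y. Kuramoto, arXiv:cond-mat/0102333; M. Arikawa, T. Yamamoto, Y. Saiga and Y. Kuramoto, Nucl. Phys. B **702**, 380 (2004).
10. M. Arikawa and Y. Saiga, arXiv:cond-mat/0607444.
11. Y. Kuramoto and Y. Kato, *Dynamics of One-Dimensional Quantum Systems* (Cambridge University Press, 2009).
12. A.P. Polychronakos, Phys. Rev. Lett. **70**, 2329 (1993); B. Sutherland and B.S. Shastry, Phys. Rev. Lett. **71**, 5 (1993).
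13. E.M. Opdam, Acta Math. **175**, 75 (1995); F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997).
14. T.H. Baker and P.J. Forrester, Nucl. Phys. B **492**, 682 (1997); K. Takemura and D. Uglov, J. Phys. A **30**, 3685 (1997); C.F. Dunkl, Commun. Math. Phys. **197**, 451 (1998).
15. K.W.J. Kadell, Adv. Math. **130**, 33 (1997); J. Kaneko, SIAM J. Math. Anal. **24**, 1086 (1993); T.H. Baker and P.J. Forrester, arXiv:q-alg/9612003.
16. L. Lapointe and L. Vinet, Commun. Math. Phys. **178**, 425 (1996).
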